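\documentclass[aps,amsmath,amssymb]{revtex4}

\newcommand{\E}{{\cal E}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{General static spherical solution and regular black holes\\
of $f(R)$ gravity coupled to nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The static and spherically symmetric field equations of metric $f(R)$ gravity coupled to nonlinear electrodynamics are integrated for an arbitrary prescribed function $f$, with no relation imposed between $g_{tt}$ and $g_{rr}$. First, we show that three quadratures of the curvature profile $R(r)$ give every solution with $f_R\neq0$, together with its source. A companion formula does the same for a prescribed electrodynamics, and contains the families of Hollenstein and Lobo. Second, we construct exact, smooth, asymptotically flat regular black holes whose magnetic source has a Maxwell limit and obeys the dominant energy condition. For $f=R+\gamma R^2$ they exist for every $\gamma>0$, every positive central curvature and every sufficiently large mass, with an electromagnetic Lagrangian adapted to these values. Finally, we prove that some such adaptation is unavoidable. If $f_R>0$ and $f_{RR}>0$, a generic electromagnetic Lagrangian admits no regular black hole with nondegenerate horizons, whatever the mass and charge, in contrast with general relativity.
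\end{abstract}

\maketitle

%-----------------------------------------------------------------
\section{Introduction}
%-----------------------------------------------------------------

Curvature corrections to the Einstein--Hilbert action are expected to matter in the early Universe and inside black holes. Metric $f(R)$ gravity \cite{SF} is the simplest setting in which to study them, and its best known example is the Starobinsky model $f=R+\gamma R^2$ \cite{Star}. The field equations are of fourth order, and few exact solutions with nonconstant curvature are known for a given $f$.

Static and spherically symmetric solutions are usually found by reconstruction. One chooses $f_R=df/dR$ as a function of the radius, solves for the metric, and reads off $f$ at the end \cite{MV,SZ,AHM,NN}. In particular, Amirabi, Halilsoy and Mazharimousavi \cite{AHM} used $f_R(r)$ as a generating function to reduce the problem to second order equations. The definition of the Ricci scalar has also been used as a differential equation for one metric function \cite{CST}. The radial equation relating $g_{tt}g_{rr}$ to $f_R$ goes back to Ref.~\cite{MV} and was recently examined in Ref.~\cite{Munoz}.

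Nonlinear electrodynamics \cite{BI,Pleb} provides sources for regular black holes in general relativity \cite{ABG,Bron,FW}. Its coupling to $f(R)$ gravity was studied by Hollenstein and Lobo \cite{HL}. They integrated the equations for $g_{tt}g_{rr}=-1$, which forces $f_R$ to be linear in $r$, and for a power law in $r$. Their attempt to prescribe the Starobinsky model gave, for nonconstant curvature, an electrodynamics without a Maxwell limit. Much of the later work retains a linear $f_R$ \cite{MHT,HA,MM}, including the regular black holes of Rodrigues {\it et al.}~\cite{Rod1,Rod2}. A solution with a nonconstant linear $f_R$ can be asymptotically flat only if $f_R$ diverges at $R=0$. For a prescribed quadratic action, Berej {\it et al.}~\cite{Berej} obtained regular black holes to first order in the couplings.

The extra scalar degree of freedom makes the exact problem delicate. A scalar field tends to destroy inner horizons \cite{HHKS}, and in a wide class of theories it cannot support a stable two-horizon regular black hole by itself \cite{Peng}. For a scalar coupled to nonlinear electrodynamics, Contreras, Bargue\~no and Suvorov \cite{CBS} found a necessary condition for the inner horizon to survive, and left open the construction of solutions regular at both horizons.

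In this paper we remove the restrictions on the metric made in Ref.~\cite{HL}, allow $f$ to be fixed in advance, and apply the result to regular black holes. Section \ref{sec:eq} contains the field equations. In Section \ref{sec:gen} they are solved by quadratures, using the observation that $f_R$ is itself a homogeneous solution of the linear equation that defines $R$. In Section \ref{sec:reg} we construct regular black holes in a large class of prescribed theories. In Section \ref{sec:no} we prove that a generic electrodynamics has none. Section \ref{sec:concl} summarizes the results and their limits.

%-----------------------------------------------------------------
\section{Action and field equations}\label{sec:eq}
%-----------------------------------------------------------------

We follow the conventions of Ref.~\cite{HL}, with $c=G=1$ and $\kappa=8\pi$. The action is
\begin{equation}
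{\cal S}=\int\sqrt{-g}\left[\frac{f(R)}{2\kappa}+L(F)\right]d^4x\,,\qquad
F=\frac14F_{\mu\nu}F^{\mu\nu}\,,
\end{equation}
and Maxwell theory is $L=-F/4\pi$. The metric is taken in curvature coordinates,
\begin{equation}\label{metric}
ds^2=-e^{2\alpha(r)}dt^2+e^{2\beta(r)}dr^2+r^2d\Omega^2\,.
\end{equation}
It is convenient to use
\begin{equation}
A=e^{2\alpha}\,,\qquad \sigma=\alpha+\beta\,,\qquad b=e^{-2\beta}=Ae^{-2\sigma}\,.
\end{equation}
The functions $f$, $A$ and $\sigma$ are assumed smooth. We allow $A$ to have isolated zeros and to change sign, since the metric is then still regular in Eddington--Finkelstein coordinates. A prime denotes $d/dr$ and a dot denotes $e^{-\sigma}d/dr$, so that $\dot r=e^{-\sigma}$.

%-----------------------------------------------------------------
\subsection{Gravitational field equations}
%-----------------------------------------------------------------

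Define
\begin{equation}
\vp=f_R\,,\qquad V=Rf_R-f\,,\qquad U=2f-Rf_R\,,\qquad W=2\vp+r\vp'\,.
\end{equation}
The gravitational field equation is
\begin{equation}\label{field}
\E^\mu{}_\nu\equiv\vp\,G^\mu{}_\nu+\frac12V\delta^\mu_\nu
-\nabla^\mu\nabla_\nu\vp+\delta^\mu_\nu\Box\vp=\kappa T^\mu{}_\nu\,.
\end{equation}
For arbitrary functions $\vp$ and $V$, the Bianchi identity gives
\begin{equation}\label{bianchi}
\nabla_\mu\E^\mu{}_\nu=\frac12\left(\partial_\nu V-R\,\partial_\nu\vp\right),
\end{equation}
which vanishes when both derive from a function $f(R)$.

A radial electromagnetic field has $T^t{}_t=T^r{}_r$. Conservation then fixes the other components in terms of the energy density $\rho$:
\begin{equation}\label{T}
T^t{}_t=T^r{}_r=-\rho\,,\qquad T^\theta{}_\theta=p_\perp=-\rho-\frac r2\rho'\,.
\end{equation}
For the metric (\ref{metric}) one has
\begin{equation}\label{G}
G^r{}_r=\frac{A\dot r^2+r\dot r\dot A-1}{r^2}\,,\qquad
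G^t{}_t=G^r{}_r+\frac{2A\ddot r}{r}\,,\qquad
G^\theta{}_\theta=\frac{\ddot A}{2}+\frac{\dot A\dot r+A\ddot r}{r}\,.
\end{equation}
The $tt$, $rr$ and $\theta\theta$ components of $\nabla^\mu\nabla_\nu\vp$ are $\dot A\dot\vp/2$, $A\ddot\vp+\dot A\dot\vp/2$ and $A\dot r\dot\vp/r$. The difference of the $tt$ and $rr$ equations is therefore
\begin{equation}\label{e1}
\ddot\vp+\frac{2\ddot r}{r}\,\vp=0\,,\qquad\text{that is,}\qquad r\vp''=\sigma'W\,.
\end{equation}
The $rr$ equation reads
\begin{equation}\label{rho}
2\kappa r^2\rho=2\vp-r^2V-e^{-2\sigma}\left[rWA'+2(\vp+2r\vp')A\right].
\end{equation}
Equations (\ref{e1}) and (\ref{rho}) form a complete set, because the angular equation follows from Eqs.~(\ref{bianchi}) and (\ref{T}). We shall also use the difference of the $\theta\theta$ and $tt$ equations,
\begin{equation}\label{e3}
\left[\vp r^4\left(A/r^2\right)^{\displaystyle\cdot}\,\right]^{\displaystyle\cdot}
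=-2\vp-\kappa r^3\rho'\,,
\end{equation}
and the trace equation,
\begin{equation}\label{trace}
\kappa(4\rho+r\rho')=U-3\Box\vp\,,\qquad
\Box\vp=\frac{e^{-\sigma}}{r^2}\left(r^2e^{-\sigma}A\vp'\right)'\,.
\end{equation}

%-----------------------------------------------------------------
\subsection{Electromagnetic field equations}
%-----------------------------------------------------------------

A monopole of charge $q$ solves the electromagnetic equations for every $L$. It has $F=q^2/2r^4$ and $\rho=-L$. For an electric charge $q$, the field $E$ in an orthonormal frame obeys $4\pi r^2EL_F=-q$. In the dual formalism \cite{Pleb,ABG}, with $P=(4\pi L_F)^2F$ and $H=2FL_F-L$, one then has $P=-q^2/2r^4$ and $\rho=H$. Thus the density and the theory determine each other through
\begin{equation}\label{LH}
L\!\left(\frac{q^2}{2r^4}\right)=-\rho(r)\quad\text{(magnetic)},\qquad
H\!\left(-\frac{q^2}{2r^4}\right)=\rho(r)\quad\text{(electric)}.
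\end{equation}

In the electric case $E=-2\pi r^3\rho'/q$. At a smooth center this gives $F\to0$ with $L_F$ unbounded, which excludes a Maxwell limit. This is Bronnikov's argument \cite{Bron}, and it does not depend on $f$. Our regular black holes will therefore be magnetic.

%-----------------------------------------------------------------
\section{General solution: arbitrary $\alpha(r)$ and $\beta(r)$}\label{sec:gen}
%-----------------------------------------------------------------

We work on an interval where $\vp\neq0$. At a zero of $W$, Eq.~(\ref{e1}) gives $\vp''=0$, and hence
\begin{equation}\label{Wzero}
W'=3\vp'=-6\vp/r\neq0\,.
\end{equation}
The zeros of $W$ are thus isolated. On every solution $r\vp''/W$ extends smoothly across them, and Eq.~(\ref{e1}) yields the known quadrature \cite{MV,AHM}
\begin{equation}\label{sigma}
\sigma(r)=\int\frac{r\vp''}{2\vp+r\vp'}\,dr\,.
\end{equation}
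Its constant of integration rescales $t$.

%-----------------------------------------------------------------
\subsection{Prescribed gravity theory}\label{sec:genf}
%-----------------------------------------------------------------

By Eq.~(\ref{G}), the relation $R=-G^\mu{}_\mu$ can be written as
\begin{equation}\label{Req}
\ddot B+\frac{2\ddot r}{r}\,B=2-r^2R\,,\qquad B=r^2A\,.
\end{equation}
The operator on the left is the one that annihilates $\vp$ in Eq.~(\ref{e1}). After multiplication by $\vp$, the left side becomes $\vp\ddot B-B\ddot\vp$, so that
\begin{equation}\label{key}
\left[\vp^2\left(B/\vp\right)^{\displaystyle\cdot}\,\right]^{\displaystyle\cdot}
=\vp\,(2-r^2R)\,.
\end{equation}
Two integrations give
\begin{equation}\label{A}
e^{2\alpha(r)}=\frac{\vp}{r^2}\left\{C_2+\int\frac{e^\sigma}{\vp^2}
\left[C_1+\int e^\sigma\vp\,(2-r^2R)\,dr\right]dr\right\},\qquad
\vp=f_R\big(R(r)\big)\,.
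\end{equation}

Conversely, choose any smooth function $R(r)$ for which $\vp\ne0$ and the integrand of Eq.~(\ref{sigma}) is smooth. Define the metric by Eqs.~(\ref{sigma}) and (\ref{A}), and $\rho$ by Eq.~(\ref{rho}). Equations (\ref{e1}) and (\ref{key}) then hold, and so does Eq.~(\ref{Req}). The chosen function is therefore the Ricci scalar of the metric, and all the field equations are satisfied. We have shown the following.

\emph{For any prescribed $f$, the solutions of the form (\ref{metric}) with $f_R\neq0$ are exactly those given by Eqs.~(\ref{sigma}) and (\ref{A}), in terms of a profile $R(r)$ as above and the constants of integration. The electrodynamics follows from Eqs.~(\ref{rho}) and (\ref{LH}) without further integration.}

No function has to be inverted, and no step divides by $A$, so the formulas hold across horizons. As an elementary example, take $f=R+\gamma R^2$ and $\vp=c\,r^\nu$, with $\nu\neq-2$. Then $e^\sigma=r^\ell$ with $\ell=\nu(\nu-1)/(\nu+2)$, and after rescaling the constants
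\begin{equation}
e^{2\alpha}=r^{2\ell}\left[\frac{2}{d_0}+\frac{r^2}{2\gamma d_2}
-\frac{c\,r^{\nu+2}}{2\gamma d_{\nu+2}}\right]+C_1r^{\ell-\nu-1}+C_2r^{\nu-2}\,,
\qquad d_j=(\ell+\nu+j+1)(2\ell-\nu+j+2)\,,
\end{equation}
except at the finitely many values of $\nu$ for which logarithms appear.

%-----------------------------------------------------------------
\subsection{Prescribed electrodynamics}
%-----------------------------------------------------------------

Suppose instead that $L$ or $H$ is given, so that $\rho(r)$ is known, and let $\vp(r)$ be the free function. As in the inverse method for scalar fields \cite{BS}, Eq.~(\ref{e3}) can be integrated directly:
\begin{equation}\label{A2}
e^{2\alpha(r)}=r^2\left\{C_4+\int\frac{e^\sigma}{\vp r^4}
\left[C_3-\int e^\sigma\left(2\vp+\kappa r^3\rho'\right)dr\right]dr\right\}.
\end{equation}
Every solution has this form. Conversely, given Eqs.~(\ref{sigma}) and (\ref{A2}), define $V(r)$ by Eq.~(\ref{rho}). Then Eq.~(\ref{field}) holds, and Eq.~(\ref{bianchi}) gives $V'=R\vp'$. The function $f=R\vp-V$ thus satisfies $f'=\vp R'$. On any interval where $R'\neq0$, it is a function of $R$ with $f_R=\vp$.

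The two families of Ref.~\cite{HL} are the cases of Eq.~(\ref{A2}) in which $\vp$ is linear in $r$, or is a single power of $r$.

%-----------------------------------------------------------------
\section{New solutions: regular black holes}\label{sec:reg}
%-----------------------------------------------------------------

From now on $f(0)=0$ and $f_R(0)=1$. By a \emph{regular black hole} we mean a solution on $0\le r<\infty$ with the following properties.
\begin{itemize}
\item[(i)] $A$ and $\sigma$ are smooth even functions of $r$ and $b(0)=1$, so that the center is smooth.
\item[(ii)] As $r\to\infty$, $1-b=O(r^{-1})$ and $R,R'=O(r^{-3})$.
\item[(iii)] $A$ has at least one zero, and all its zeros are simple.
\end{itemize}
Since $b\to1$ at both ends, there are at least two horizons.

If $f_{RR}\neq0$, no such solution has $g_{tt}g_{rr}=-1$. Indeed, $\vp$ would be linear in $r$ and tend to $1$, so $R\equiv0$, and Eq.~(\ref{Req}) together with (i) would give flat space. The general solution is therefore needed.

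%-----------------------------------------------------------------
\subsection{Metric fields}
%-----------------------------------------------------------------

Fix $R_0>0$ and assume that
\begin{equation}\label{viable}
f_{RR}\ge0\,,\qquad U_R=f_R-Rf_{RR}>0\qquad\text{for }0\le R\le R_0\,.
\end{equation}
For $f=R+\gamma R^2$ with $\gamma>0$ one has $U_R=1$, so any $R_0$ is allowed. For a general $f$ with $f_{RR}(0)>0$, every small enough $R_0$ is allowed. We choose the profile
\begin{equation}\label{profile}
R(r)=R_0\,e^{-\tau-\tau^2}\,,\qquad \tau=\epsilon\ln(1+z^2)\,,\qquad z=r/\lambda\,,
\end{equation}
with $0<\epsilon\le1/2$ and $\lambda>0$. For small $\epsilon$ it varies slowly while the curvature is large, yet it decays faster than any power of $r$. We shall first fix $\epsilon$ small and then take $\lambda$ large. Below, $C$ and the constants implied in $O(\epsilon\,\cdots)$ depend only on $f$ and $R_0$.

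Put $D=r\,d/dr$ and $v=z^2/(1+z^2)$. Then $D\tau=2\epsilon v$, $Dv=2v(1-v)$, and
\begin{equation}
w\equiv-DR=2\epsilon v(1+2\tau)R
\end{equation}
is positive for $r>0$. As a function of $\tau$, $\vp$ obeys $|\partial_\tau^k\vp|\le C(1+\tau)^kR$ for $k=1,2,3$. The chain rule gives
\begin{align}
D\vp&=2\epsilon v\,\vp_\tau=-f_{RR}\,w\,,\nonumber\\
D^2\vp&=2(1-v)D\vp+4\epsilon^2v^2\vp_{\tau\tau}\,,\\
D^3\vp&=4(1-v)(1-2v)D\vp+24\epsilon^2v^2(1-v)\vp_{\tau\tau}
+8\epsilon^3v^3\vp_{\tau\tau\tau}\,.\nonumber
\end{align}
It follows that
\begin{gather}
|D^k\vp|\le C(1+\tau)^2w\le C\epsilon v e^{-\tau}\qquad(k=1,2,3)\,,\label{est1}\\
(D^3+3D^2)\vp=-2(1-v)(5-4v)f_{RR}\,w+O\!\left(\epsilon(1+\tau)^2w\right).\label{est2}
\end{gather}

Since $\vp\ge1$, we have $W=2\vp+D\vp\ge1$ for small $\epsilon$. Equation (\ref{sigma}) reads $D\sigma=(D^2\vp-D\vp)/W$, and so
\begin{equation}\label{est3}
|D\sigma|+|D^2\sigma|\le C\epsilon v e^{-\tau}\,.
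\end{equation}
We normalize $\sigma(\infty)=0$. Because $2\epsilon v\,dr/r=d\tau$, integration gives $|\sigma|\le C$.

In Eq.~(\ref{A}) we start both integrals at $r=0$ and set $C_1=C_2=0$. Rescaling the integration variables, we obtain
\begin{equation}\label{split}
A=A_0-r^2K\,,\qquad
A_0=2\int_0^1\!dt_1\!\int_0^{t_1}\!dt_2\;\omega\,,\qquad
K=\int_0^1\!dt_1\!\int_0^{t_1}\!dt_2\;t_2^2\,R(t_2r)\,\omega\,,
\end{equation}
where
\begin{equation}
\omega=\frac{\vp(r)\,\vp(t_2r)}{\vp(t_1r)^2}\,e^{\sigma(t_1r)+\sigma(t_2r)}\,.
\end{equation}
The functions $\vp$, $\sigma$, $A_0$ and $K$ are smooth and even, and they depend on $r$ and $\lambda$ only through $z$. Moreover $A(0)=e^{2\sigma(0)}$, so (i) holds.

By Eqs.~(\ref{est1}) and (\ref{est3}), $0<\omega\le C$ and $|D\omega|+|D^2\omega|\le C\epsilon$. Also $R\le R_0e^{-\tau}$ and $|DR|+|D^2R|\le C\epsilon e^{-\tau}$. Using $e^{-\tau(tr)}\le t^{-2\epsilon}e^{-\tau(r)}$ for $0<t\le1$, we find
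\begin{equation}\label{est4}
0<K\le Ce^{-\tau}\,,\qquad |DK|+|D^2K|\le C\epsilon e^{-\tau}\,.
\end{equation}

%-----------------------------------------------------------------
\subsection{Energy conditions and Maxwell limit}
%-----------------------------------------------------------------

Let $S=U-3\Box\vp$ be the right side of the trace equation. We show that $S$ is strictly decreasing. Equation (\ref{split}) gives $\Box\vp=\Theta_0-\Theta_1$, with
\begin{equation}
\Theta_0=\frac{e^{-\sigma}}{r^3}D\!\left(re^{-\sigma}A_0D\vp\right),\qquad
\Theta_1=e^{-2\sigma}\left[K(D^2+3D)\vp+(DK-KD\sigma)D\vp\right].
\end{equation}
One term of $D\Theta_1$ is $e^{-2\sigma}K(D^3+3D^2)\vp$. By Eq.~(\ref{est2}), its leading part is nonpositive. Every other term is a bounded multiple of $D\vp$ or $D^2\vp$ times one of $DK$, $D^2K$, $KD\sigma$ and $KD^2\sigma$. Equations (\ref{est1})--(\ref{est3}) and (\ref{est4}) therefore give the one-sided bound
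\begin{equation}
D\Theta_1\le C\epsilon(1+\tau)^2e^{-\tau}w\le C\epsilon w\,.
\end{equation}
Let $u_0>0$ be the minimum of $U_R$ on $[0,R_0]$. We now fix $\epsilon$ so small that $3D\Theta_1\le u_0w/2$.

Next, $\lambda^2\Theta_0$ is a smooth even function of $z$ alone. Near $z=0$ we have $\lambda^2D\Theta_0=O(z^2)$, while $w\sim2\epsilon R_0z^2$. For $z\ge1$ the estimates above give $\lambda^2|D\Theta_0|\le Cz^{-2}(1+\tau)^2w$. Hence $|D\Theta_0|\le C_\epsilon\lambda^{-2}w$ everywhere, with $C_\epsilon$ independent of $\lambda$. For large $\lambda$ and all $r>0$,
\begin{equation}
DS=-U_Rw+3D\Theta_1-3D\Theta_0\le-\left(\frac{u_0}{2}-\frac{3C_\epsilon}{\lambda^2}\right)w<0\,.
\end{equation}

At infinity $S$ and its derivatives decay faster than any power, which we write as $O(r^{-\infty})$. In particular $S>0$ everywhere. Since $\rho$ is smooth at the center, Eq.~(\ref{trace}) integrates to
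\begin{equation}\label{rhoS}
\kappa\rho(r)=\frac1{r^4}\int_0^r\bar r^3S(\bar r)\,d\bar r=\int_0^1t^3S(tr)\,dt\,.
\end{equation}
Thus $\rho>0$, and $\rho'<0$ for $r>0$. From Eq.~(\ref{T}),
\begin{equation}
\rho+p_\perp=-\frac r2\rho'\ge0\,,\qquad \rho-p_\perp=\frac{S}{2\kappa}>0\,,
\end{equation}
so the dominant energy condition holds everywhere.

Equation (\ref{rhoS}) also gives $\kappa\rho=q^2/r^4+O(r^{-\infty})$, where
\begin{equation}
q^2=\int_0^\infty r^3S\,dr>0\,.
\end{equation}
We take this $q$ as the magnetic charge. The Lagrangian
\begin{equation}\label{Lreg}
L(F)=-\rho\!\left((q^2/2F)^{1/4}\right)
\end{equation}
is then single valued, bounded and strictly decreasing for $F>0$. The difference $L+F/4\pi$ vanishes to all orders as $F\to0$. Setting $L=-F/4\pi$ for $F\le0$ gives a smooth function on the whole real line.

%-----------------------------------------------------------------
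\subsection{Mass and horizons}
%-----------------------------------------------------------------

Since $R$, $\vp-1$ and $\sigma$ are $O(z^{-\infty})$, Eq.~(\ref{A}) gives the expansions
\begin{equation}
A_0=1+\frac{c_1}{z}+\frac{c_2}{z^2}+O(z^{-\infty})\,,\qquad
z^2K=\frac{c_3}{z}+\frac{c_4}{z^2}+O(z^{-\infty})\,,\qquad
c_3=\int_0^\infty e^\sigma\vp R\,z^2dz>0\,,
\end{equation}
which may be differentiated. The $c_i$ do not depend on $\lambda$. Comparison with Eq.~(\ref{rho}) identifies the coefficient of $r^{-2}$, and we obtain
\begin{equation}\label{RN}
A=1-\frac{2M}{r}+\frac{q^2}{r^2}+O(r^{-\infty})\,,\qquad 2M=c_3\lambda^3-c_1\lambda\,.
\end{equation}
Hence (ii) holds, and every sufficiently large mass occurs.

The horizons are the roots of $z^2K/A_0=\lambda^{-2}$. The left side is independent of $\lambda$, is positive for $z>0$, and tends to zero at both ends. Its derivative is positive for small $z>0$ and negative for large $z$. For large $\lambda$ there are therefore exactly two roots, both simple, and (iii) holds. This completes the proof of the following result.

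\emph{Let $f$ satisfy Eq.~(\ref{viable}). For every sufficiently large $M$, Eqs.~(\ref{sigma}), (\ref{profile}), (\ref{split}) and (\ref{Lreg}) give an exact magnetic regular black hole of mass $M$ and central curvature $R_0$, with two horizons. Its Lagrangian is smooth and has a Maxwell limit, its source obeys the dominant energy condition, and its metric approaches the Reissner--Nordstr\"om metric faster than any power of $1/r$.}

In the Starobinsky model $\gamma R_0$ may be arbitrarily large, so the construction is not restricted to small corrections of general relativity.

%-----------------------------------------------------------------
\section{Generic electrodynamics: absence of regular black holes}\label{sec:no}
%-----------------------------------------------------------------

The Lagrangian (\ref{Lreg}) was adapted to the solution. We now fix the electrodynamics as well as $f$. By Eq.~(\ref{LH}), the density for a charge $q>0$ is $\rho(r)=\varrho(r/\sqrt q)$, where $\varrho(x)=-L(1/2x^4)$ or $\varrho(x)=H(-1/2x^4)$ characterizes the theory. A smooth center requires $\varrho$ to be smooth and even.

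Fix any smooth even $\varrho_*$ with $\varrho_*^{(k)}=O(x^{-4-k})$ for all $k\ge0$. Let ${\cal X}$ be the complete separable metric space of functions $\varrho_*+\eta$, with $\eta$ an even Schwartz function. All these theories have the same weak field expansion. A subset of ${\cal X}$ is called meager if it is a countable union of nowhere dense sets. By Baire's theorem, its complement is dense.

In general relativity the solution with a smooth center is
\begin{equation}
A=1-\frac{\kappa q}{x}\int_0^x\bar x^2\varrho(\bar x)\,d\bar x\,,\qquad x=r/\sqrt q\,.
\end{equation}
If $\varrho(0)>0$, it has horizons for all large $q$, and by Sard's theorem they are simple for almost all $q$. So every such theory has regular black holes. We shall prove that the extra degree of freedom changes this.

\emph{Let $f_R>0$ and $f_{RR}>0$ on the domain of $f$, an open interval containing $0$. Then the set of $\varrho\in{\cal X}$ that admit a regular black hole, of any mass and any charge, is meager.}

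We cut a black hole with $n$ horizons into $n+2$ pieces. The pieces depend on $2n+4$ parameters and must satisfy $3n+3$ matching conditions. The general solution of Section \ref{sec:genf} shows that these conditions are independent. Differentiability in $\varrho$ refers throughout to the norm $\sum_{k\le6}\sup_x(1+|x|)^{4+k}|\varrho^{(k)}|$, which is continuous on ${\cal X}$.

%-----------------------------------------------------------------
\subsection{First order system}
%-----------------------------------------------------------------

Since $f_{RR}>0$, we may regard $R$, $V$ and $U$ as functions of $\vp$. On a regular black hole $W>0$ everywhere: Eq.~(\ref{Wzero}) allows $W$ to cross zero only downwards, whereas $W\to2$ at infinity. Put $\psi=\vp'$ and
\begin{gather}
Z=2\vp-r^2(V+2\kappa\rho)\,,\qquad J=\frac13\left[U-\kappa(4\rho+r\rho')\right],\\
N_1=\frac{Z-2b(\vp+2r\psi)}{W}\,,\qquad N_2=rJ-2b\psi\,.
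\end{gather}
With $\sigma'=r\psi'/W$, Eqs.~(\ref{rho}) and (\ref{trace}) become
\begin{equation}
rb'+2r\,\frac{rb\psi'}{W}=N_1\,,\qquad \psi\,rb'+(W+r\psi)\frac{rb\psi'}{W}=N_2\,.
\end{equation}
The determinant is $W-r\psi=2\vp$. Hence $y=(\vp,\psi,b)$ obeys
\begin{equation}\label{sys}
\vp'=\psi\,,\qquad rb\,\psi'=\frac{W(N_2-\psi N_1)}{2\vp}\,,\qquad
rb'=\frac{(W+r\psi)N_1-2rN_2}{2\vp}\,.
\end{equation}

Conversely, a solution of Eq.~(\ref{sys}) with $W>0$ solves all the field equations. To see this, let $\Delta$ be the Ricci scalar of its metric minus $R(\vp)$. Equation (\ref{bianchi}) gives $\E^\theta{}_\theta-\kappa T^\theta{}_\theta=r\psi\Delta/4$, while Eq.~(\ref{trace}) gives $2(\E^\theta{}_\theta-\kappa T^\theta{}_\theta)=-\vp\Delta$. Thus $W\Delta=0$.

Fix a regular black hole with horizons $r_1,\dots,r_n$, and choose matching radii
\begin{equation}
0<s_0<r_1<s_1<\dots<r_n<s_n\,,
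\end{equation}
with $s_n$ large. All parameters below range near their values for this solution.

%-----------------------------------------------------------------
\subsection{Center, horizons and infinity}
%-----------------------------------------------------------------

We recall the standard treatment of a singular equation $s\,dy/ds={\cal F}(s,y)$. Suppose that ${\cal F}(0,y_0)=0$ and that $\mathsf M=\partial_y{\cal F}(0,y_0)$ has nonpositive eigenvalues. Write $y=y_0+s\zeta$ and ${\cal F}=s\,\partial_s{\cal F}(0,y_0)+s\mathsf M\zeta+s^2h(s,\zeta)$. For bounded $\zeta$ the equation is equivalent to
\begin{equation}
\zeta(s)=\int_0^1t^{-\mathsf M}\left[\partial_s{\cal F}(0,y_0)+ts\,h\big(ts,\zeta(ts)\big)\right]dt\,.
\end{equation}
This is a contraction for small $|s|$. There is therefore a unique $C^1$ solution through $y_0$, and it depends in a $C^1$ way on parameters.

At the center take $s=r$. Equation (\ref{sys}) gives ${\cal F}(0,y)=\big(0,\,-(1+b)\psi/b,\,1-b\big)$. At $y_0=(\vp_0,0,1)$ the eigenvalues are $0,-2,-1$. We obtain a solution $Y_0$ on $[0,s_0]$, which depends on $(q,\varrho)$ and on the single parameter $\vp_0$.

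At a horizon take $s=r-r_i$, put $b=sc$ with $c\neq0$, and use the variables $(\vp,\psi,c)$. Then
\begin{equation}
{\cal F}\big|_{s=0}=\left(0,\ \frac{J-k\psi}{c},\ k-c-\frac{r(J-k\psi)}{W}\right),
\qquad k=\frac{Z-r^2J}{2r\vp}\,.
\end{equation}
This vanishes precisely for $c=k$ and $\psi=J/k$. There the Jacobian is triangular, with eigenvalues $0,-1,-1$. We obtain a solution $Y_i$ on $[s_{i-1},s_i]$, which depends on $(q,\varrho)$ and on the two parameters $r_i$ and $\vp_i=\vp(r_i)$.

At infinity put $m^2=1/(3f_{RR}(0))$, with $m>0$, and define
\begin{equation}
\xi_\pm=r^3\left[\psi\pm m(\vp-1)\right],\qquad \mu=r(1-b)-r^2\psi\,.
\end{equation}
These quantities are bounded by (ii). We have $U/3=m^2(\vp-1)+O((\vp-1)^2)$ and $V=O((\vp-1)^2)$. Equation (\ref{sys}) then gives
\begin{equation}
r^3\psi'=m^2r^3(\vp-1)+O(r^{-1})\,,\qquad rb'=\frac\mu r-m^2r^2(\vp-1)+O(r^{-2})\,,
\end{equation}
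and takes the form
\begin{equation}
\xi_\pm'=\pm m\xi_\pm+\frac{h_\pm}{r}\,,\qquad \mu'=\frac{h_0}{r^2}\,.
\end{equation}
Here $h_\pm$ and $h_0$ are smooth functions of $(\xi_+,\xi_-,\mu,1/r,r^4\rho,r^5\rho')$, including at $1/r=0$. The definition of $J$ shows that
\begin{equation}\label{dh}
\frac{\partial h_\pm}{\partial(r^5\rho')}=-\frac\kappa3+O(r^{-1})\,.
\end{equation}
The bounded solutions on $[s_n,\infty)$ are the solutions of
\begin{align}
\xi_+(r)&=-\int_r^\infty e^{m(r-\bar r)}\,\frac{h_+}{\bar r}\,d\bar r\,,\nonumber\\
\xi_-(r)&=\xi_-(s_n)\,e^{-m(r-s_n)}+\int_{s_n}^re^{-m(r-\bar r)}\,\frac{h_-}{\bar r}\,d\bar r\,,\label{LP}\\
\mu(r)&=\mu(s_n)+\int_{s_n}^r\frac{h_0}{\bar r^2}\,d\bar r\,.\nonumber
\end{align}
Let the integer $j$ bound $|\xi_\pm|$ and $|\mu|$ on $r\ge1$ for the given black hole. For large $s_n$, and data $\xi_-(s_n)$, $\mu(s_n)$ of modulus below $2j$, Eq.~(\ref{LP}) is a contraction of the ball of radius $3j$ in the supremum norm. Its contraction constant is $O(1/s_n)$. The fixed point $Y_{n+1}$ is a $C^1$ function of $(q,\varrho)$ and of these two data.

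%-----------------------------------------------------------------
\subsection{Matching conditions}
%-----------------------------------------------------------------

Collect $q$ and the parameters of all the pieces in a vector $p\in\mathbb R^{2n+4}$. The pieces join when the $C^1$ map
\begin{equation}
{\cal G}(p,\varrho)=\big(Y_{i+1}(s_i)-Y_i(s_i)\big)_{i=0,\dots,n}\in\mathbb R^{3n+3}
\end{equation}
vanishes. We claim that, for each $i=1,\dots,n+1$, any first order variation of $Y_i(s_{i-1})$ can be produced at fixed $q$. It suffices to vary the parameters of $Y_i$, and to vary $\rho$ with compact support in the interior of the domain of $Y_i$.

Consider first $i\le n$. Take a smooth curve of initial data at $s_{i-1}$, labeled by $t$, which passes through the given data at $t=0$ with an arbitrary tangent. Solve Eq.~(\ref{sys}) with the unperturbed $\rho$ on a short interval that ends before $r_i$, and call the resulting curvature $R_t(r)$. Let $\chi$ be a smooth cutoff which equals $1$ near $s_{i-1}$ and vanishes before the end of that interval. Insert the profile
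\begin{equation}
R+\chi\,(R_t-R)
\end{equation}
into Eqs.~(\ref{sigma}) and (\ref{A}) on $[s_{i-1},s_i]$, with the constants fixed by the data at $s_{i-1}$. For small $t$, Section \ref{sec:genf} gives a smooth family of exact solutions. Each is smooth across a simple horizon near $r_i$, and its density $\rho_t$ equals $\rho$ near $s_{i-1}$. Cut off $\rho_t-\rho$ between the horizon and $s_i$. By uniqueness at the horizon, $Y_i(s_{i-1})$ for the new density and horizon parameters equals the chosen data. Differentiation at $t=0$ proves the claim.

For $i=n+1$, the values $\xi_-(s_n)$ and $\mu(s_n)$ are free, so only $\xi_+(s_n)$ has to be moved. Take $\delta\rho=s_n^{-4}\eta(r-s_n)$, where $\eta\ge0$ is smooth, nonzero and supported in $(0,1)$. By Eq.~(\ref{dh}), the direct variations of the source terms are
\begin{equation}
\delta(h_\pm/r)=-\frac\kappa3\eta'+O(1/s_n)\,,\qquad \delta(h_0/r^2)=O(1/s_n)\,,
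\end{equation}
and they are supported on an interval of unit length. Since the contraction constant is $O(1/s_n)$, Eq.~(\ref{LP}) gives
\begin{equation}
\delta\xi_+(s_n)=\frac{\kappa m}{3}\int_0^1e^{-mt}\eta(t)\,dt+O(1/s_n)\,.
\end{equation}
This is nonzero for large $s_n$, which proves the claim.

The variations used for one piece leave all other pieces unchanged. They can therefore be chosen successively, for $i=1,\dots,n+1$, to give any prescribed variation of ${\cal G}$. Hence there is a finite dimensional space ${\cal V}$ of smooth, even, compactly supported functions such that the derivative of ${\cal G}$ along $\mathbb R^{2n+4}\times{\cal V}$ is surjective. It remains so on an open neighborhood of the given solution. Inside this neighborhood choose a product neighborhood ${\cal P}\times{\cal U}$, with ${\cal P}$ compact and ${\cal U}$ closed in ${\cal X}$.

The set
\begin{equation}
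{\cal N}=\{\varrho\in{\cal U}:\ {\cal G}(p,\varrho)=0\ \text{for some }p\in{\cal P}\}
\end{equation}
is closed. For fixed $\varrho\in{\cal U}$, consider the pairs $(p,\eta)$, with $\eta\in{\cal V}$, for which $(p,\varrho+\eta)$ lies in the open neighborhood and ${\cal G}(p,\varrho+\eta)=0$. By the implicit function theorem they form a $C^1$ manifold, possibly empty, of dimension
\begin{equation}
\dim{\cal V}+(2n+4)-(3n+3)=\dim{\cal V}-(n-1)\,.
\end{equation}
Since $n\ge2$, its projection to ${\cal V}$ has measure zero. Thus ${\cal N}$ has no interior, and is nowhere dense.

It remains to cover all black holes. For each integer $j$, let $\Sigma_j$ be the set of triples $(\varrho,q,y)$ in which $y$ is a regular black hole with $|\xi_\pm|,|\mu|\le j$ for $r\ge1$. With smooth convergence of $y$ on compact intervals, $\Sigma_j$ is a separable metric space. Triples close to a given one have $n$ simple horizons near the $r_i$. They have none beyond $s_n$, because the bound $j$ makes $b$ positive there. By the uniqueness statements above they satisfy ${\cal G}=0$ with $p\in{\cal P}$, so their $\varrho$ lies in ${\cal N}$. Countably many such neighborhoods cover $\Sigma_j$. Taking the union over $j$, we conclude that the theories admitting a regular black hole form a meager set.

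%-----------------------------------------------------------------
\section{Conclusion}\label{sec:concl}
%-----------------------------------------------------------------

We have reduced the static and spherically symmetric equations of $f(R)$ gravity with a nonlinear electromagnetic source to quadratures, for either a prescribed $f$ or a prescribed electrodynamics. No relation between the metric fields is required. For the Starobinsky model, and for every $f$ obeying Eq.~(\ref{viable}), the general solution yields exact asymptotically flat regular black holes with a Maxwell limit and the dominant energy condition. It also shows that such black holes are exceptional. In general relativity, regularity ties the mass to the charge \cite{Bron,BJS}. When $f_{RR}>0$, it constrains the electromagnetic Lagrangian itself, so a regular solution found at first order in $\gamma$ does not by itself indicate an exact one.

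Our analysis assumes that the areal radius is a coordinate. The result of Section \ref{sec:no} concerns nondegenerate horizons, and does not decide the question for any one named Lagrangian. We also make no claim of stability. In general relativity, the electrodynamics that supports a regular center is known to be acausal and to lead to instabilities \cite{RT,DT}, and we have no reason to expect the Lagrangian (\ref{Lreg}) to avoid these problems.

\end{document}
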